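\documentclass[twoside,11pt]{article}
\usepackage[margin=2cm]{geometry}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{definition}[proposition]{Definition}

\newcommand{\G}{\mathbb G}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\M}{\mathsf M}
\newcommand{\Len}{\mathsf L}
\newcommand{\mc}{\mathcal}
\newcommand{\wap}{\operatorname{wap}}
\newcommand{\ap}{\operatorname{ap}}
\newcommand{\cmap}{\operatorname{cap}}
\newcommand{\UC}{\operatorname{UC}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\vnten}{\overline\otimes}
\newcommand{\scten}{\stackrel{\operatorname{sc}}{\otimes}}

\begin{document}

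\title{A jointly continuous quantum compactification with no invariant mean}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
By theorems of von Neumann and Ryll-Nardzewski, the almost periodic and the weakly almost periodic functions on a group have an invariant mean. We show that already von Neumann's theorem fails for locally compact quantum groups, even for completely almost periodic elements. The quantum $SU(1,1)$ group of Koelink and Kustermans is open and dense in a compact quantum semigroup which has jointly continuous multiplication and no invariant state. Hence no notion of non-commutative separate continuity which includes joint continuity gives a universal compactification that always has a mean. In particular, this answers a question of Daws. The cause is a reverse triangle inequality: on this quantum group, lengths add up to a bounded error. We determine all of its almost periodic and weakly almost periodic elements. We also show that its Furstenberg boundary is $M_2(C(\T))$, and consists of completely almost periodic elements.
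\end{abstract}

\section{Introduction}

The almost periodic functions on a locally compact group $G$ describe the largest semigroup compactification of $G$ with jointly continuous multiplication. The weakly almost periodic functions describe the largest one with separately continuous multiplication. Both theories rest on an invariant mean, supplied by von Neumann's theorem in the first case and by the Ryll-Nardzewski theorem in the second; see \cite{bjm}. No amenability is needed.

For a locally compact quantum group $\G$, Daws \cite{daws} introduced a non-commutative form $\scten$ of separate continuity, and with it compact quantum semitopological semigroups. As a compactification he proposed the set $\wap(L^\infty(\G),\Delta)$ of those $a$ for which $a$, $a^*a$ and $aa^*$ are weakly almost periodic functionals on $L^1(\G)$. He asked in \cite[Section~7]{daws} whether it always has an invariant mean. Means are known to exist on So{\l}tan's quantum Bohr compactification \cite{soltan}, on the Eberlein compactification of Das and Daws \cite{dd}, and on Kuznetsova's spaces of coefficients of isometric representations \cite{kuz}. Faal, Ebrahimi Vishki and Khosravi \cite{fek} recently gave a criterion for the existence of a mean, and conjectured that Daws's space satisfies it.

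Several definitions of non-commutative separate continuity are conceivable, and a counterexample for one of them might only show that it was badly chosen. There is no such ambiguity about joint continuity. A compact quantum semigroup is a unital $C^*$-algebra $A$ with a coproduct taking values in the minimal tensor product $A\otimes A$, and any theory of weak almost periodicity should contain these objects. We show that the obstruction occurs already here.

Let $\G$ be the quantum group $\widetilde{SU}_q(1,1)$ of Koelink and Kustermans \cite{kk}, for any $0<q<1$. Theorem~\ref{thm:main} gives a separable unital $C^*$-algebra $A$ such that
\[ C_0(\G)\subseteq A\subseteq M(C_0(\G)),\qquad \Delta(A)\subseteq A\otimes A, \]
and $A$ has neither a left nor a right invariant mean. Thus there is no mean on Runde's completely almost periodic elements \cite{runde}, nor on any larger space.

The reason is geometric. Let $\Len$ be the length function of $\G$, the analogue of the distance by which an element of $SU(1,1)$ moves the centre of the hyperbolic disc. We prove that
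\[ \Delta(\Len)-\Len\otimes1-1\otimes\Len \]
is bounded. For a group this would force $\Len$ to be bounded, as one sees by evaluating at $(g,g^{-1})$. In $\G$, cancellation between two factors is uniformly unlikely in every state, entangled or not. So a long word remembers its first letter, as in a free semigroup. The closest precedent we know is Woronowicz's discovery \cite{wor} that the coproduct of quantum $E(2)$ maps $C_0$ into $C_0\otimes C_0$; see also \cite{dawsbohr} for comparisons between complete almost periodicity and the Bohr compactification. Quantum $E(2)$ is closely related to $\G$, see \cite{dc}, but it is amenable, and so has a mean on all of $L^\infty$.

The same estimate lets us compute both compactifications of $\G$, in Theorem~\ref{thm:wap}. They are built explicitly from the corresponding compactifications of the semigroup $(\N,+)$. In contrast, Veech's theorem \cite{veech} says that a weakly almost periodic function on $SU(1,1)$ is a constant plus a function vanishing at infinity. We also prove an analogue of Furstenberg's Poisson formula \cite{fur}, Theorem~\ref{thm:harm}. On $SU(1,1)$ a weakly almost periodic harmonic function is constant. On $\G$ there is a whole boundary of uniformly continuous harmonic elements, and every one of them is completely almost periodic.

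Section~\ref{sec:prelim} fixes notation and states the results which we quote. The basic estimate is proved in Section~\ref{sec:length}. In Section~\ref{sec:joint} we construct the compactification and show that it has no mean. Section~\ref{sec:wap} treats weak almost periodicity, and Section~\ref{sec:harm} harmonic elements. The last section shows that the phenomenon depends on non-regularity, and poses two questions.

\section{Preliminaries}\label{sec:prelim}

The symbol $\otimes$ denotes the minimal tensor product of $C^*$-algebras, and $\N=\{1,2,\dots\}$. For locally compact quantum groups see \cite{kv}. Recall that $\Delta$ maps $M(C_0(\G))$ into $M(C_0(\G)\otimes C_0(\G))$. For $a\in L^\infty(\G)$ and $\omega\in L^1(\G)$ put
\[ \omega\star a=(\id\otimes\omega)\Delta(a),\qquad a\star\omega=(\omega\otimes\id)\Delta(a). \]
For any state $\mu$ of $L^\infty(\G)$, define $\mu\star a$ by $\ip{\mu\star a}{\omega}=\mu(a\star\omega)$. The map $a\mapsto\mu\star a$ is unital, completely positive, and commutes with the right action of $L^1(\G)$. A left invariant mean on a unital submodule is a state $\mathfrak m$ with $\mathfrak m(a\star\omega)=\omega(1)\mathfrak m(a)$. Right invariant means are defined similarly.

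We write $a\in\ap(L^1(\G))$, respectively $a\in\wap(L^1(\G))$, if $\omega\mapsto\omega\star a$ is compact, respectively weakly compact. One may equally use $\omega\mapsto a\star\omega$. We write $a\in\cmap(L^1(\G))$ if $\Delta(a)\in L^\infty(\G)\otimes L^\infty(\G)$. This is complete almost periodicity in the sense of \cite{runde} when $L^\infty(\G)$ is injective, as it will be here. Clearly $\cmap\subseteq\ap\subseteq\wap$.

For a $C^*$-algebra $C$, the space $C\scten C$ consists of those $Z\in C^{**}\vnten C^{**}$ such that all left and right slices of $Z$, $Z^*Z$ and $ZZ^*$ lie in $C$. It is a $C^*$-algebra containing $C\otimes C$, and it respects inclusions, \cite[Theorems~3.4 and~4.1]{daws}. For $Y$ compact, $C(Y)\scten C(Y)$ is the algebra of bounded separately continuous functions on $Y\times Y$. A compact quantum semitopological semigroup is a unital $C$ with a $*$-homomorphism $C\to C\scten C$ which induces an associative product on $C^*$.

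We use four $C^*$-subalgebras of $\ell^\infty(\N)$,
\begin{equation}\label{eq:four}
c_0\ \subseteq\ c_{(2)}=c_0+\operatorname{span}\{1,(-1)^n\}\ \subseteq\ \ap(\N)\ \subseteq\ \wap(\N).
\end{equation}
Each is invariant under both shifts. The algebra $\ap(\N)$ is the closed span of $c_0$ and the sequences $(\lambda^n)$ with $\lambda\in\T$, and the spectrum of $\wap(\N)$ is a semitopological semigroup; see \cite{bjm}.

\subsection{Quantum $SU(1,1)$}

Fix $0<q<1$. Let $\Gamma$ be the multiplicative group $\pm q^\Z$, and let $I=-q^\N\cup q^\Z$. Functions on $I$ are extended by zero to $\Gamma$. Put
\[ \chi(x)=\log_q|x|,\qquad \kappa(x)=x|x|,\qquad w(x)=(-\kappa(x);q^2)_\infty, \]
where $(a;q^2)_m=\prod_{0\le j<m}(1-aq^{2j})$. Let $\sigma(x,y)=-1$ if $x$ and $y$ are both negative, and $\sigma(x,y)=1$ otherwise. We need the entire function and the constant
\[ \Psi(a;b;t)=\sum_{m\ge0}\frac{(a;q^2)_m(bq^{2m};q^2)_\infty}{(q^2;q^2)_m}(-1)^mq^{m(m-1)}t^m,
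\qquad K=\frac1{\sqrt2\,q\,(q^2;q^2)_\infty(-q^2;q^2)_\infty}. \]
For $p,x,y\in I$ with $pxy>0$, and with $j=\chi(py/x)$, define
\begin{multline}\label{eq:ap}
a_p(x,y)=K\,\sigma(-x,y)(-1)^{\chi(p)}(-\sgn y)^{\chi(x)}\,|y|\,q^{(j-1)(j-2)/2}\\
\times\sqrt{\frac{w(p)w(y)}{w(x)}}\ \Psi\big(-q^2/\kappa(y);\,q^2\kappa(x/y);\,q^2\kappa(x/p)\big).
\end{multline}
For all other $p,x,y\in\Gamma$ put $a_p(x,y)=0$. The following facts are from \cite[Section~3]{kk}; for the second see also \cite[(6.2)]{gkk}.

\emph{Orthogonality.} For $\tau\in\Gamma$ let $\Lambda_\tau=\{(x,y)\in I^2:y=\tau x\}$. The functions $a_p$ with $p\in I$ and $p\tau>0$ form an orthonormal basis of $\ell^2(\Lambda_\tau)$. In particular $\sum_pa_p(x,y)^2=1$ for $x,y\in I$.

\emph{Symmetry.} We have
\begin{equation}\label{eq:sym}
\begin{split}
a_p(x,y)&=\sgn(p)^{\chi(p)}\sgn(x)^{\chi(x)}\sgn(y)^{\chi(y)}\,a_p(y,x)\\
&=(-1)^{\chi(xp)}\sgn(y)^{\chi(y)}\,|x/p|\,a_x(p,y).
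\end{split}
\end{equation}

Let $H=L^2(\T)\otimes\ell^2(I)$ and $\M=L^\infty(\T)\vnten\mc B(\ell^2(I))$, and let $z$ be the coordinate function of $\T$. The vectors
\[ F_{r,s,j,p}=\sum_{(x,y)\in\Lambda_{\sgn(p)q^j}}a_p(x,y)\,(z^{r+\chi(y/p)}\otimes\delta_x)\otimes(z^{s-\chi(x/p)}\otimes\delta_y)
\qquad(r,s,j\in\Z,\ p\in I) \]
form an orthonormal basis of $H\otimes H$. Define a unitary $V$ by $VF_{r,s,j,p}=z^r\otimes z^s\otimes(z^j\otimes\delta_p)$, and put $\Delta(a)=V^*(1\otimes1\otimes a)V$. The main theorem of \cite{kk} is that $(\M,\Delta)$ is a locally compact quantum group. Until Section~\ref{sec:open}, $\G$ denotes this quantum group. Caspers \cite[Section~5]{cas} proved that it is coamenable, so $L^1(\G)$ has an approximate identity of states, \cite{bt}.

The off-diagonal matrix coefficient of $SU(1,1)$ is represented by $\gamma=z\otimes x^{-1}$. Thus $x\to0$ means going to infinity in $\G$, while $x\to\infty$ means approaching the diagonal torus. We split $I$ into
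\[ I_0=\{x\in I:|x|<1\},\qquad I_1=\{x\in I:x\ge1\}, \]
with indicator functions $P_0$ and $P_1$.

For $\theta\in\Gamma$ let $S_\theta\delta_x=\delta_{\theta x}$, which is zero if $\theta x\notin I$. We regard $f\in\ell^\infty(I)$ as a diagonal operator, and call $z^mS_\theta f$ a \emph{monomial}. The monomials span a weak$^*$-dense $*$-subalgebra of $\M$.

\begin{definition}
Let $D$ be one of the algebras in (\ref{eq:four}). Let $\tilde D$ consist of those $f\in\ell^\infty(I)$ for which both sequences $(f(\pm q^n))_{n\in\N}$ lie in $D$, and $f(\infty)=\lim_{x\to\infty}f(x)$ exists. Let $A(D)$ be the closed span of the monomials $z^mS_\theta f$ with $f\in\tilde D$, where $f(\infty)=0$ if $m\ne0$.
\end{definition}

Since $fS_\theta=S_\theta f(\theta\,\cdot)$ and $D$ is shift invariant, $A(D)$ is a $C^*$-algebra containing $A(c_0)$ as an ideal. The description of the reduced $C^*$-algebra at the end of \cite[Section~4]{kk} says, in this notation, that
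\[ C_0(\G)=A(c_0). \]
Hence $A(D)\subseteq M(C_0(\G))$. Note that $P_1\in C_0(\G)$ and $1\notin C_0(\G)$.

The spectrum of $\tilde c_{(2)}$ is a disjoint union $X_0\sqcup X_1$. Here $X_1=I_1\cup\{\infty\}$, and $X_0$ is $I_0$ with four points added at $0$, which record the sign of $x$ and the parity of $\chi(x)$.

\section{A reverse triangle inequality}\label{sec:length}

For $k,l\in\Z$ put
\[ k\oplus l=\max(k,\,l,\,k+l). \]
We write $k^\pm=\max(\pm k,0)$ and $T(i)=i(i+1)/2$. The letter $C$ denotes constants which depend only on $q$.

Let $p,x,y\in I$ with $p=q^ixy$. Substituting (\ref{eq:ap}) for $a_x(p,y)$ in (\ref{eq:sym}) gives
\begin{equation}\label{eq:key}
a_p(x,y)=\sigma(x,y)\sgn(y)^{\chi(x)+i}\,Kq^{T(i)+1}\sqrt{\frac{w(x)w(y)}{w(p)}}\ G_i(\kappa(x),\kappa(y)),
\end{equation}
where $G_i$ is the entire function
\[ G_i(s,t)=\sum_{m\ge0}(-1)^m\frac{(q^{2m+2+2i}s;q^2)_\infty}{(q^2;q^2)_m}\,q^{m(m+1)+2im}\prod_{j=1}^m(t+q^{2j}). \]
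The function $w$ is bounded above and away from zero on $I_0$, and
\begin{equation}\label{eq:w}
w(q^{-j})=q^{-2T(j)}(-q^2;q^2)_j(-1;q^2)_\infty\qquad(j\ge0).
\end{equation}
So $w(x)$ is comparable with $q^{-2T(\chi(x)^-)}$ throughout $I$.

\begin{theorem}\label{thm:est}
For all $p,x,y\in I$ we have
\[ |a_p(x,y)|\le C\,q^{\frac12|\chi(p)-(\chi(x)\oplus\chi(y))|}. \]
\end{theorem}
\begin{proof}
Write $n,k,l$ for $\chi(p),\chi(x),\chi(y)$, and let $i=n-k-l$. By (\ref{eq:sym}), $|p\,a_p(x,y)|$ is symmetric in its three variables. It is thus enough to assume that $pxy>0$ and $n\ge k\ge l$, and to prove the required bounds for $a_p(x,y)$, $a_x(p,y)$ and $a_y(p,x)$.

As $|q^{2i}\kappa(x)|=q^{2(n-l)}\le1$, we have $|G_i(\kappa(x),\kappa(y))|\le C\sum_mt_m$, where
\[ t_m=q^{m(m+1)+2im}\prod_{j=1}^m(q^{2l}+q^{2j}),\qquad
\frac{t_m}{t_{m-1}}=q^{2m}\big(q^{2(n-k)}+q^{2(m+i)}\big). \]
The ratio is at most $2q^{2m}$ whenever $m\ge-i$. So $\sum t_m\le C$ if $i\ge0$. If $i<0$, then $l\ge-i>0$. For $m\le l$ we then have
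\[ t_m\le Cq^{2m(m+1+i)}=Cq^{-(i+1)^2/2}\,q^{2(m+(i+1)/2)^2}, \]
and the terms with $m>l$ sum to at most $Ct_l$. Hence $\sum t_m\le Cq^{-(i+1)^2/2}$ in this case.

Suppose that $l\ge0$. The square root in (\ref{eq:key}) is then bounded. We have $T(i)\ge i/2$ for $i\ge0$, and $T(i)-(i+1)^2/2=(|i|-1)/2$ for $i<0$. So $|a_p(x,y)|\le Cq^{|i|/2}$, as required. In particular $|a_p(x,y)|\le Cq^{(k+l-n)/2}$, and therefore
\[ |a_x(p,y)|=q^{n-k}|a_p(x,y)|\le Cq^{(n+l-k)/2},\qquad
|a_y(p,x)|=q^{n-l}|a_p(x,y)|\le Cq^{(n+k-l)/2}. \]
These are the other two bounds.

Suppose that $l<0$, and put $j=n-k\ge0$. Then $k\oplus l=k$ and $i=j+l^->0$. By (\ref{eq:key}),
\[ |a_p(x,y)|\le Cq^{T(j+l^-)-T(l^-)-T(k^-)+T(n^-)}. \]
Now $T(j+l^-)-T(l^-)=T(j)+jl^-$. Since $0\le k^--n^-\le j$, we also have $T(k^-)-T(n^-)\le jk^-\le jl^-$. Thus $|a_p(x,y)|\le Cq^{T(j)}\le Cq^{j/2}$. Finally, $|a_x(p,y)|\le q^{n-k}$ and $|a_y(p,x)|\le q^{n-l}$. These suffice, because $n\oplus l=n$ and $0\le(n\oplus k)-l=n-l+k^+\le2(n-l)$.
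\end{proof}

The length function of $\G$ is the positive operator $\Len=\chi^+=\log^+|\gamma|/\log(1/q)$, which is affiliated with $\M$. The next result is not used later, but it explains what follows.

\begin{corollary}
The operator $\Delta(\Len)$ is a bounded perturbation of $\Len\otimes1+1\otimes\Len$.
\end{corollary}
\begin{proof}
The unitary $V$ is a direct sum of blocks, one for each $\Lambda_\tau$. The entries of a block are the numbers $a_p(x,y)$ multiplied by unitaries on $L^2(\T^2)$. Since $(k\oplus l)^+=k^++l^+$, the corresponding entry of $(1\otimes1\otimes\Len)V-V(\Len\otimes1+1\otimes\Len)$ has norm at most $C|i|q^{|i|/2}$, where $i=\chi(p)-(\chi(x)\oplus\chi(y))$. Each value of $i$ occurs at most twice in any row or column of a block. Schur's test shows that the difference is bounded on the finitely supported vectors, and these form a core for $\Len\otimes1+1\otimes\Len$.
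\end{proof}

We also need the limits of the coefficients. The phrase ``as $x,y\to0$'' always means that $\max(|x|,|y|)\to0$.

\begin{lemma}\label{lem:lim}
\begin{enumerate}
\item There are real numbers $b_i$, with $|b_i|\le Cq^{|i|/2}$, such that for each $i\in\Z$,
\[ a_{q^ixy}(x,y)-\sigma(x,y)\sgn(y)^{\chi(x)+i}\,b_i\to0\qquad\text{as }x,y\to0. \]
\item Let $\tau\in\Gamma$. Then $a_{\tau x}(x,y)\to\delta_{\tau,1}$ as $y\to\infty$, uniformly for $x$ in bounded subsets of $I$. Likewise $a_{\tau y}(x,y)\to\delta_{\tau,1}$ as $x\to\infty$, uniformly for $y$ in bounded subsets of $I$.
\item Let $\tau,u,v\in\Gamma$. The functions
\[ a_{\tau xy}(ux,vy),\qquad a_{\tau x}(ux,vy),\qquad a_{\tau y}(ux,vy) \]
of $(x,y)$ extend continuously to $X_0\times X_0$, to $X_0\times X_1$ and to $X_1\times X_0$, respectively.
\end{enumerate}
\end{lemma}
\begin{proof}
Fix $i$. Let one of $x,y$ tend to $0$, while the other is fixed or also tends to $0$. Then $p=q^ixy$ eventually lies in $I$, and every factor of (\ref{eq:key}) other than the sign converges. The sign depends only on $\sgn x$, $\sgn y$ and the parity of $\chi(x)$. This proves (1), with $b_i=Kq^{T(i)+1}G_i(0,0)$; the bound on $b_i$ comes from Theorem~\ref{thm:est}. It also proves (3), except for continuity at points with a coordinate $\infty$. There continuity follows from (2), or from the vanishing of the function when $ux$ or $vy$ leaves $I$.

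For (2), let $y=q^{-j}$ with $j\ge0$. By (\ref{eq:ap}) and (\ref{eq:w}),
\[ a_x(x,y)=Kq\sqrt{(-q^2;q^2)_j(-1;q^2)_\infty}\ \Psi\big(-q^2/y^2;\,q^2\kappa(x)/y^2;\,q^2\big). \]
Euler's identity gives $\Psi(0;0;q^2)=(q^2;q^2)_\infty$. So $a_x(x,y)\to1$, uniformly for bounded $x$. By (\ref{eq:sym}) we have $a_x(y,x)=a_x(x,y)$. The cases with $\tau\neq1$ follow from $\sum_pa_p(x,y)^2=1$.
\end{proof}

\section{Joint continuity}\label{sec:joint}

Theorem~\ref{thm:est} turns the coproduct of a monomial into an absolutely convergent series. The notation of the next lemma is used throughout the rest of the paper.

\begin{lemma}\label{lem:series}
Let $a=z^mS_\theta f$ be a monomial. For $u\in\Gamma$ put $v=\sgn(\theta)q^mu$, and define $g_u\in\ell^\infty(I\times I)$ by
\begin{equation}\label{eq:g}
g_u(x,y)=\sum_pf(p)\,a_p(x,y)\,a_{\theta p}(ux,vy).
\end{equation}
Then $\sum_u\|g_u\|<\infty$, and
\begin{equation}\label{eq:series}
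\Delta(a)=\sum_{u\in\Gamma}\big(z^{\chi(v/\theta)}S_u\otimes z^{\chi(\theta/u)}S_v\big)\,g_u.
\end{equation}
\end{lemma}
\begin{proof}
By definition $\Delta(a)F_{r,s,j,p}=f(p)F_{r,s,j+m,\theta p}$, read as $0$ if $\theta p\notin I$. Also
\[ (z^r\otimes\delta_x)\otimes(z^s\otimes\delta_y)=\sum_pa_p(x,y)\,F_{r-\chi(y/p),\,s+\chi(x/p),\,\chi(y/x),\,p}. \]
Apply $\Delta(a)$ and expand the resulting vectors $F$. They are supported on the points $(ux,vy)$ with $u\in\Gamma$, and we find that the two sides of (\ref{eq:series}) have the same matrix coefficients.

The operation $\oplus$ is $1$-Lipschitz in each variable, and adding $j$ to both variables changes its value by at least $|j|$. Hence the integer
\[ N=\big(\chi(ux)\oplus\chi(vy)\big)-\big(\chi(x)\oplus\chi(y)\big)-\chi(\theta) \]
satisfies $|N|\ge|\chi(u)|-|m|-|\chi(\theta)|$. By Theorem~\ref{thm:est},
\[ |g_u(x,y)|\le C\|f\|\sum_{i\in\Z}q^{|i|/2}q^{|i-N|/2}\le C\|f\|\,q^{|N|/4}. \]
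So $\sum_u\|g_u\|<\infty$.
\end{proof}

For $f\in\ell^\infty(I)$, let $f^{(2)}$ be the function equal to $f(xy)$ on $I_0\times I_0$, and to zero on the rest of $I\times I$.

\begin{proposition}\label{prop:gen}
Let $D$ be one of the algebras in (\ref{eq:four}). Then $\Delta(A(D))$ lies in the $C^*$-algebra generated by $A(D)\otimes A(D)$ and the functions $f^{(2)}$ with $f\in\tilde D$.
\end{proposition}
\begin{proof}
Let $a=z^mS_\theta f$ be one of the monomials spanning $A(D)$. We treat the four pieces $\Delta(a)(P_r\otimes P_s)$ separately. Since $a\in M(C_0(\G))$, we have $\Delta(a)(P_1\otimes P_1)\in C_0(\G)\otimes C_0(\G)$.

On $I_0\times I_1$ we have
\[ g_u(x,y)=\sum_if(q^ix)\,a_{q^ix}(x,y)\,a_{\theta q^ix}(ux,vy), \]
and the series converges uniformly by Theorem~\ref{thm:est}. As $\tilde DP_0$ is a $C(X_0)$-module, Lemma~\ref{lem:lim}(3) gives $g_u(P_0\otimes P_1)\in\tilde DP_0\otimes C(X_1)$. By Lemma~\ref{lem:lim}(2), this function vanishes at $y=\infty$ unless $u=\theta$. When $u=\theta$, the power of $z$ in the second leg of (\ref{eq:series}) is zero. So every term of $\Delta(a)(P_0\otimes P_1)$ lies in $A(D)\otimes C_0(\G)$.

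In the same way $g_u(P_1\otimes P_0)\in C(X_1)\otimes\tilde DP_0$. This vanishes at $x=\infty$ unless $v=\theta$, in which case the power of $z$ in the first leg is zero. So $\Delta(a)(P_1\otimes P_0)\in C_0(\G)\otimes A(D)$.

Finally, on $I_0\times I_0$ we have the uniformly convergent series
\begin{equation}\label{eq:far}
g_u(x,y)=\sum_if(q^ixy)\,a_{q^ixy}(x,y)\,a_{\theta q^ixy}(ux,vy).
\end{equation}
Each term is the product of $f(q^i\,\cdot)^{(2)}$ and an element of $C(X_0)\otimes C(X_0)$. If $D\ne c_0$, then $C(X_0)$ and all the operators $z^jS_uP_0$ lie in $A(D)$, and we are done. If $D=c_0$, then each term lies in $c_0(I_0\times I_0)$, and so $\Delta(a)(P_0\otimes P_0)\in C_0(\G)\otimes C_0(\G)$.
\end{proof}

\begin{theorem}\label{thm:joint}
If $D$ is $c_0$, $c_{(2)}$ or $\ap(\N)$, then $\Delta(A(D))\subseteq A(D)\otimes A(D)$. In particular,
\[ \Delta(C_0(\G))\subseteq C_0(\G)\otimes C_0(\G). \]
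\end{theorem}
\begin{proof}
Let $f\in\tilde D$. For each choice of signs, $f^{(2)}(\pm q^k,\pm q^l)=\phi(k+l)$ for some $\phi\in D$. If $\phi\in c_0$, then $\phi(k+l)\in c_0(\N\times\N)$. If $\phi(n)=\lambda^n$, then $\phi(k+l)=\phi(k)\phi(l)$. Hence $f^{(2)}\in\tilde D\otimes\tilde D$, and Proposition~\ref{prop:gen} applies.
\end{proof}

\subsection{The boundary, and invariant means}

From now on $A=A(c_{(2)})$, and $\pi:A\to Q=A/C_0(\G)$ is the quotient map. By Theorem~\ref{thm:joint} there is a coproduct $\Delta_Q:Q\to Q\otimes Q$ with $\Delta_Q\pi=(\pi\otimes\pi)\Delta$. It is computed from the behaviour of the functions $g_u$ as $x,y\to0$. Indeed, $\pi(P_0)=1$, and $\pi\otimes\pi$ annihilates every element of $C(X_0\times X_0)$ which tends to zero as $x,y\to0$.

For an arbitrary monomial, (\ref{eq:far}), Lemma~\ref{lem:lim}(1) and dominated convergence give, as $x,y\to0$,
\begin{equation}\label{eq:asy}
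g_u(x,y)=\sigma(x,y)\sigma(ux,vy)\sgn(vy)^{\chi(\theta/v)}
\sum_i\sgn(v)^{\chi(x)+i}\,b_i\,b_{i+d}\,f(q^ixy)+o(1),
\end{equation}
where $d=\chi(\theta/(uv))$. Apply this to $a=1$, for which $v=u$ and $g_u=\delta_{u,1}$. Taking $u$ positive and then negative, we obtain
\begin{equation}\label{eq:orth}
\sum_ib_ib_{i+2j}=\delta_{j,0},\qquad\sum_i(-1)^ib_ib_{i+2j}=0\qquad(j\in\Z).
\end{equation}

Let $e\in\ell^\infty(I)$ be the sign function. Put $[\theta]=\chi(\theta)$ for $\theta>0$, and $[\theta]=\chi(\theta)+1$ for $\theta<0$. Define elements of $A$ by
\[ \xi_\theta=z^{-\chi(\theta)}S_\theta\,e^{[\theta]}P_0\quad(\theta\in\Gamma),\qquad\eta=zS_qP_0. \]
One should think of $\xi_q$ as the direction in which a long word starts, and of $\eta$ as the direction in which it ends.

\begin{lemma}\label{lem:B}
The closed span $B$ of the elements $\pi(\xi_\theta)$ is a unital $C^*$-subalgebra of $Q$, isomorphic to $M_2(C(\T))$. The element $\pi(\eta)$ is not a scalar. Moreover,
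\[ \Delta_Q(b)=b\otimes1\quad(b\in B),\qquad\Delta_Q(\pi(\eta))=1\otimes\pi(\eta). \]
\end{lemma}
\begin{proof}
The elements $\pi(\xi_\theta)$ are unitaries, with $\pi(\xi_1)=1$ and $\pi(\xi_\theta\xi_{\theta'})=\pm\pi(\xi_{\theta\theta'})$. So $B$ is the $C^*$-algebra generated by the unitary $U=\pi(\xi_q)$ and the self-adjoint unitary $\mathrm i\,\pi(\xi_{-1})$, and these anticommute. The universal algebra for these relations is $C(\T)\rtimes\Z_2\cong M_2(C(\T))$, whose centre is generated by $U^2$. Rotating $z$ gives automorphisms of $Q$ which multiply $U$ by arbitrary elements of $\T$. Thus $U^2$ has full spectrum, and $B$ is the universal algebra. The unitary $\pi(\eta)$ anticommutes with the unitary $\pi((-1)^\chi P_0)$, so it is not a scalar.

Consider a monomial with $m=-\chi(\theta)$. Then $u=\theta v$ and $d=-2\chi(v)$. We have $\sigma(x,y)\sigma(-x,y)=\sgn y$, so for $v=1$ formula (\ref{eq:asy}) reads
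\begin{equation}\label{eq:v1}
g_\theta(x,y)=\sgn(y)^{[\theta]}\sum_ib_i^2f(q^ixy)+o(1).
\end{equation}
For the monomial $\xi_\theta$ and each fixed $i$, we eventually have $f(q^ixy)=\sgn(xy)^{[\theta]}$. Since $d$ is even, (\ref{eq:asy}) and (\ref{eq:orth}) show that $g_u\to0$ unless $v=1$. By (\ref{eq:v1}), $g_\theta(x,y)=\sgn(x)^{[\theta]}+o(1)$. Now (\ref{eq:series}) gives $\Delta_Q(\pi(\xi_\theta))=\pi(\xi_\theta)\otimes1$.

For $\eta$ we have $v=qu$ and $d=-2\chi(u)$. In the same way $g_u\to0$ unless $u=1$, and $g_1\to1$. This gives the last formula.
\end{proof}

\begin{theorem}\label{thm:main}
The pair $(A,\Delta)$ is a separable compact quantum semigroup which contains $C_0(\G)$ as an essential ideal. It has no left invariant mean and no right invariant mean. Hence neither does any $L^1(\G)$-submodule of $L^\infty(\G)$ which contains $A$. This applies to $\cmap(L^1(\G))$, $\ap(L^1(\G))$, $\wap(L^\infty(\G),\Delta)$ and $\wap(L^1(\G))$.
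\end{theorem}
\begin{proof}
The first statement follows from Theorem~\ref{thm:joint}. Suppose that $\mathfrak m$ is a left invariant mean on $A$, so that $(\id\otimes\mathfrak m)\Delta(a)=\mathfrak m(a)1$. If $a\in C_0(\G)$, the left side lies in $C_0(\G)$, and so $\mathfrak m(a)=0$. Thus $\mathfrak m=\mathfrak m'\circ\pi$ for a state $\mathfrak m'$ of $Q$. For $b\in B$ we get
\[ \mathfrak m'(b)1=(\id\otimes\mathfrak m')\Delta_Q(b)=b, \]
contrary to Lemma~\ref{lem:B}. Right invariant means are excluded in the same way, using $\pi(\eta)$. Finally, $A$ is a $*$-algebra contained in $\cmap(L^1(\G))$, so it lies in all four spaces.
\end{proof}

The Kakutani fixed point theorem fails correspondingly. The elements $(\id\otimes\mu\pi)\Delta(\xi_q)$, for $\mu$ a state of $Q$, form a norm-compact convex set. It is invariant under $a\mapsto\omega\star a$ for every normal state $\omega$. A common fixed point would be a scalar, whereas every element of the set has image $\pi(\xi_q)$ in $Q$.

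\section{Weakly almost periodic elements}\label{sec:wap}

We now show that the algebras $A(D)$ account for all of the weakly almost periodic elements. The first step is a reduction to monomials.

For $s,t\in\T$, let $\vartheta_{s,t}$ be the automorphism of $\M$ given by the rotation $z\mapsto s^{-1}tz$ together with conjugation by $(st)^\chi$. Thus
\[ \vartheta_{s,t}(z^mS_\theta f)=s^{\chi(\theta)-m}\,t^{\chi(\theta)+m}\,z^mS_\theta f. \]
The induced action on $L^1(\G)$ is continuous for the norm. From (\ref{eq:series}) and normality,
\begin{equation}\label{eq:torus}
\Delta\vartheta_{s,t}=(\vartheta_{s,1}\otimes\vartheta_{1,t})\Delta,\qquad
(\vartheta_{1,t}\otimes\id)\Delta=(\id\otimes\vartheta_{t,1})\Delta.
\end{equation}
Comparing matrix coefficients shows that a joint eigenvector of the $\vartheta_{s,t}$ has the form
\begin{equation}\label{eq:two}
z^mS_\theta f+z^mS_{-\theta}f'\qquad(f,f'\in\ell^\infty(I)).
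\end{equation}

\begin{lemma}\label{lem:fejer}
Every $a\in\wap(L^1(\G))$ lies in the norm closures of $L^1(\G)\star a$ and of $a\star L^1(\G)$. Each of $\ap(L^1(\G))$ and $\wap(L^1(\G))$ is the closed span of its elements of the form (\ref{eq:two}).
\end{lemma}
\begin{proof}
If $(\omega_j)$ is a bounded approximate identity, then $\omega_j\star a\to a$ and $a\star\omega_j\to a$ weak$^*$. By weak compactness the convergence is weak. This proves the first claim.

By the second identity in (\ref{eq:torus}),
\begin{equation}\label{eq:cts}
\vartheta_{1,t}(\omega\star a)=(\omega\circ\vartheta_{t,1})\star a,\qquad
\vartheta_{s,1}(a\star\omega)=a\star(\omega\circ\vartheta_{1,s}).
\end{equation}
It follows that $(s,t)\mapsto\vartheta_{s,t}(a)$ is norm continuous for $a\in\wap(L^1(\G))$. By the first identity in (\ref{eq:torus}), the two closed subspaces in the statement are invariant under $\vartheta$. Now apply Fej\'er's theorem.
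\end{proof}

\begin{theorem}\label{thm:wap}
We have
\begin{align*}
\cmap(L^1(\G))=\ap(L^1(\G))&=A(\ap(\N)),\\
\wap(L^\infty(\G),\Delta)=\wap(L^1(\G))&=A(\wap(\N)).
\end{align*}
With the restrictions of $\Delta$, the first algebra is a compact quantum semigroup, and the second is a compact quantum semitopological semigroup.
\end{theorem}
\begin{proof}
By Theorem~\ref{thm:joint}, $A(\ap(\N))$ is a compact quantum semigroup contained in $\cmap(L^1(\G))$.

Let $\mc W=A(\wap(\N))$. The normal $*$-homomorphism $\mc W^{**}\vnten\mc W^{**}\to\M\vnten\M$ is injective on $\mc W\scten\mc W$. This is because elements of $\mc W\scten\mc W$ are separately weak$^*$-continuous forms on $\mc W^*$, and $L^1(\G)$ has weak$^*$-dense image in $\mc W^*$. We therefore regard $\mc W\scten\mc W$ as a $C^*$-subalgebra of $\M\vnten\M$.

Let $D=\wap(\N)$, and let $Y$ be the spectrum of $\tilde D$. It is the disjoint union of $X_1$ and two copies of the spectrum of $\wap(\N)$. So for $f\in\tilde D$, the function $f^{(2)}$ extends to a separately continuous function on $Y\times Y$. Hence $f^{(2)}\in\tilde D\scten\tilde D\subseteq\mc W\scten\mc W$, and Proposition~\ref{prop:gen} gives $\Delta(\mc W)\subseteq\mc W\scten\mc W$. The induced product on $\mc W^*$ is separately weak$^*$-continuous and extends that of $L^1(\G)$, so it is associative. For $a\in\mc W$, the slice map $\mc W^*\to\mc W$ of $\Delta(a)$ is weak$^*$-to-weak continuous, and hence weakly compact. As $\mc W$ is a $*$-algebra, we conclude that $\mc W\subseteq\wap(L^\infty(\G),\Delta)$.

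It remains to show that $\wap(L^1(\G))\subseteq A(\wap(\N))$ and $\ap(L^1(\G))\subseteq A(\ap(\N))$. Call a bounded function on a product $J\times J$ \emph{stable}, respectively \emph{compact}, if its rows form a relatively weakly compact, respectively relatively compact, subset of $\ell^\infty(J)$. The compact functions are the elements of $\ell^\infty(J)\otimes\ell^\infty(J)$. By Grothendieck's criterion \cite{gro}, a function is stable exactly when its two iterated limits along any pair of ultrafilters agree. So both classes are $C^*$-algebras.

By Lemma~\ref{lem:fejer}, it is enough to consider a weakly almost periodic, or almost periodic, element $a$ of the form (\ref{eq:two}). We may assume that $f(x)=0$ whenever $\theta x\notin I$. Let $g_u$ be the functions attached to the monomial $z^mS_\theta f$. Define normal functionals of norm at most one by $\omega_{j,u,x}(b)=(b(1\otimes\delta_x)\,|\,z^j\otimes\delta_{ux})$. Then
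\[ g_u(x,y)=\ip{\Delta(a)}{\omega_{\chi(v/\theta),u,x}\otimes\omega_{\chi(\theta/u),v,y}}. \]
The second monomial in (\ref{eq:two}) does not contribute, as its expansion pairs $S_u$ with $S_{-v}$. So every $g_u$ is stable, and is compact if $a$ is almost periodic.

We first examine $f$ at $\infty$. If $\theta<0$, then $f$ vanishes near $\infty$. If $\theta>0$, take $u=q^{-m}\theta$, so that $v=\theta$. By (\ref{eq:g}), Theorem~\ref{thm:est} and Lemma~\ref{lem:lim}(2),
\[ \lim_{x\to\infty}g_u(x,y)=f(y),\qquad\lim_{y\to\infty}g_u(x,y)=\delta_{m,0}f(x). \]
Stability gives $\lim_{\mc V}f=\delta_{m,0}\lim_{\mc U}f$ for any two ultrafilters $\mc U,\mc V$ tending to $\infty$. So $f(\infty)$ exists, and is zero if $m\neq0$.

We next examine $f$ at $0$. By (\ref{eq:orth}) there is an $i$ with $b_i\ne0$. Formula (\ref{eq:g}) and the orthogonality relations give
\[ f(q^ixy)\,a_{q^ixy}(x,y)=\sum_ug_u(x,y)\,a_{\theta q^ixy}(ux,vy). \]
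On $I_0\times I_0$, all the coefficient functions appearing here are compact, by Lemma~\ref{lem:lim}(3). They are bounded by $1$, so the series converges in norm. By Lemma~\ref{lem:lim}(1), $|a_{q^ixy}(x,y)|$ is bounded away from zero on $J\times J$, where $J=\{x\in I:|x|<q^N\}$ and $N$ is large. Hence $f(q^ixy)$ is stable, respectively compact, on $J\times J$. Putting $x=\pm q^{N+k}$ and $y=q^{N+l}$, we see that both sequences $(f(\pm q^n))$ lie in $\wap(\N)$, respectively $\ap(\N)$.

Thus $z^mS_\theta f$ lies in the required algebra. The same argument applies to $z^mS_{-\theta}f'$.
\end{proof}

\section{Harmonic elements}\label{sec:harm}

Let $\UC$ be the closed span of the elements $a\star\omega$ with $a\in\M$ and $\omega\in L^1(\G)$. It contains $A$, by Lemma~\ref{lem:fejer}. For $y\in I$, let $\omega_y$ be the vector state of $1\otimes\delta_y$. This is the analogue of the uniform measure on a double coset of the torus. The elements with the mean value property therefore form the space
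\[ \mc H=\{a\in\UC:\omega_y\star a=a\text{ for all }y\in I\}. \]

For discrete groups, the Furstenberg boundary is the equivariant injective envelope of the scalars \cite{ham,kalken}, and this is the starting point for discrete quantum groups in \cite{kksv}. We use the same idea here. By a \emph{system} we mean a closed operator system in $\UC$ which is a right $L^1(\G)$-submodule. A \emph{morphism} is a unital completely positive module map. Properties (2) and (3) below say that $\mc H$ is the injective envelope of $\mathbb C1$ in this category, and it is in this sense that we call $\mc H$ the Furstenberg boundary of $\G$.

\begin{theorem}\label{thm:harm}
\begin{enumerate}
\item The system $\mc H$ is contained in $A$, and $\pi$ restricts to a complete order isomorphism of $\mc H$ onto $B\cong M_2(C(\T))$.
\item Every morphism from a system to $\mc H$ extends to a morphism $\UC\to\mc H$.
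\item Every morphism from $\mc H$ to a system is completely isometric.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $\mu$ be the weak$^*$ limit, along a free ultrafilter on $\N$, of the states
\[ \frac1{2N}\sum_{n=1}^N(\omega_{q^n}+\omega_{-q^n}), \]
and put $E(a)=\mu\star a$. The state $\mu$ vanishes on $C_0(\G)$. On $\ell^\infty(I)$ it is invariant under the dilations $f\mapsto f(\tau\,\cdot)$, for $\tau\in\Gamma$.

Let $a=z^mS_\theta f$ be any monomial. By (\ref{eq:series}), $E(a)=0$ unless $m=-\chi(\theta)$. In that case
\[ E(a)=z^{-\chi(\theta)}S_\theta h,\qquad h(x)=\mu(g_\theta(x,\cdot)). \]
By (\ref{eq:v1}), (\ref{eq:orth}) and dilation invariance,
\[ h(x)=\mu(e^{[\theta]}f)\,\sgn(x)^{[\theta]}+o(1)\qquad(x\to0). \]
As $x\to\infty$, Theorem~\ref{thm:est} and Lemma~\ref{lem:lim}(2) show that $g_\theta(x,y)\to\delta_{\theta,1}f(y)$, uniformly for $y\in I_0$. So $h(\infty)$ exists, and is zero unless $\theta=1$. Therefore
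\[ E(a)\in\mu(e^{[\theta]}f)\,\xi_\theta+C_0(\G). \]

By (\ref{eq:cts}) and Fej\'er's theorem, $\UC$ is the closed span of eigenvectors $a$ of the group $(\vartheta_{s,1})$. For such an $a$, the weak$^*$ integral $\bar a=\int_\T\vartheta_{1,t}(a)\,dt$ has the form (\ref{eq:two}). Since $\omega_y\circ\vartheta_{1,t}=\omega_y$, (\ref{eq:torus}) gives $\omega_y\star a=\omega_y\star\bar a$ for all $y$. Hence $E(a)=E(\bar a)$. We conclude that $E(\UC)\subseteq\pi^{-1}(B)$.

Theorem~\ref{thm:joint} gives $E(C_0(\G))=0$. By Lemma~\ref{lem:B},
\begin{equation}\label{eq:prox}
\pi(\nu\star a)=\pi(a)\qquad(a\in\pi^{-1}(B))
\end{equation}
for every state $\nu$ vanishing on $C_0(\G)$. Taking $\nu=\mu$, we see that $E$ is idempotent on $\UC$. We also see that $E$ induces a unital completely positive map $B\to E(\UC)$ which is inverse to $\pi$.

Clearly $\mc H\subseteq E(\UC)$. Conversely, $E(\UC)$ is the closed span of $1$ and the elements $E(\xi_\theta)$ with $\theta\ne1$. These latter are annihilated by every $\omega_y$, and so by $\mu$. Thus $\omega_y=\mu$ on the right submodule $E(\UC)$, and so $\omega_y\star a=\mu\star a=a$ for $a\in E(\UC)$. Hence $\mc H=E(\UC)$, which proves (1).

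Now let $\Phi$ be any morphism. Let $\epsilon$ be a weak$^*$ cluster point in $\M^*$ of an approximate identity of normal states, and extend $\epsilon\circ\Phi$ to a state $\nu$ of $\M$. Then
\[ \ip{\Phi(a)}{\omega}=\epsilon(\Phi(a)\star\omega)=\nu(a\star\omega), \]
so $\Phi(a)=\nu\star a$. If $\Phi$ takes values in $\mc H$, then $a\mapsto E(\nu\star a)$ extends it to $\UC$, which proves (2). If $\Phi$ has domain $\mc H$, we may replace $\nu$ by $\nu\circ E$, which agrees with $\nu$ on $\mc H$ and vanishes on $C_0(\G)$. Then $\Phi$ maps into $A$, and $\pi\circ\Phi=\pi$ on $\mc H$ by (\ref{eq:prox}). So (3) follows from (1).
\end{proof}

The matrix algebra $M_2$ in the boundary agrees with De Commer's suggestion in \cite{dc} that $\G$ is a non-commutative blow-up of $SU(1,1)$, rather than a deformation of its normaliser.

\section{Further questions}\label{sec:open}

Let $\G$ now be an arbitrary locally compact quantum group, and let $\mc K$ denote the compact operators on $L^2(\G)$. Recall from \cite{bsv} that $\G$ is \emph{regular} if and only if $C_0(\G)C_0(\widehat\G)$ spans a dense subspace of $\mc K$. Kac algebras and discrete quantum groups are regular.

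A regular $\G$ with $\Delta(C_0(\G))\subseteq C_0(\G)\otimes C_0(\G)$ must be compact. Indeed, conjugating by the modular conjugation of $\widehat\G$ shows that $\mc K$ is the closed span of the products $ab$ with $a\in C_0(\G)$ and $b$ in a $C^*$-subalgebra of $L^\infty(\widehat\G)'$. If $W\in M(C_0(\G)\otimes\mc K)$ is the multiplicative unitary, then
\[ W^*(1\otimes ab)W=\Delta(a)(1\otimes b)\in C_0(\G)\otimes\mc K. \]
Hence $1\otimes\mc K\subseteq C_0(\G)\otimes\mc K$, and so $1\in C_0(\G)$. Our method therefore says nothing about regular quantum groups. This suggests two questions.
\begin{itemize}
\item If $\G$ is regular, does $\cmap(L^1(\G))$ always have an invariant mean?
\item If $\Delta(C_0(\G))\subseteq C_0(\G)\otimes C_0(\G)$, does an invariant mean on $\cmap(L^1(\G))$ force $\G$ to be amenable?
\end{itemize}

\end{document}
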